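\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B^n}
\newcommand{\Sg}{\mathbb S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}

\title[Asymptotically spherical domains]{A characterization of the $C^1$-smooth domains whose squeezing function tends to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forn\ae ss and Wold found a weakly pseudoconvex $C^2$-smooth domain whose squeezing function tends to one at the boundary, and Qin has shown that no such pseudoconvex domain is $C^{2,\alpha}$-smooth. We determine all bounded domains with merely $C^1$-smooth boundary for which this limit is one. They are exactly those whose boundary, at every point and every small scale, is close to the sphere after a quadratic change of coordinates.
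\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$, $n\geq2$, be a bounded domain. Its squeezing function is
\[
S_\Omega(z)=\sup\{r: r\B\subset\psi(\Omega)\text{ for some embedding }\psi:\Omega\to\B,\ \psi(z)=0\}.
\]
Forn\ae ss and Wold \cite{FW} ask what this function reveals about the domain, and in particular what is the meaning of the condition
\begin{equation}\label{one}
\lim_{z\to b\Omega}S_\Omega(z)=1.
\end{equation}
It holds on strictly pseudoconvex $C^2$-smooth domains \cite{DGZ2} (see also \cite{DFW,KZ}). The converse was proved by Zimmer \cite{Z1,Z2} for convex $C^{2,\alpha}$-smooth domains, by Joo--Kim \cite{JK} and Nikolov \cite{N} at certain points of finite type, and recently by Qin \cite{Q} for all pseudoconvex $C^{2,\alpha}$-smooth domains. By \cite{FW} it fails in the class $C^2$. So in low regularity \eqref{one} means something other than strict pseudoconvexity. We identify this condition, assuming only that $b\Omega$ is $C^1$-smooth, so that there need not be any Levi form.

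Let $\nu(p)$ be the inner unit normal at $p\in b\Omega$. By normal coordinates at $p$ we mean affine unitary coordinates $(z',w)\in\C^{n-1}\times\C$ with $p=0$ and $\nu(p)=(0,1)$. A \emph{chart at $p$ of scale $t>0$} is a map
\[
T(z',w)=(v,s)=\Big(Az',\ \frac{w-Q(z')}{t}\Big),
\]
where $A$ is invertible and linear, and $Q$ is a holomorphic polynomial of degree at most two with $Q(0)=0$. Put $h(v,s)=\re s-|v|^2$, so that $\Sg=\{h>0\}$ is the unbounded realization of the ball.

\begin{definition}
We call $T$ an \emph{$\eps$-chart} if, among the points with $|T|\leq1/\eps$, those with $h\circ T>\eps$ lie in $\Omega$, and those with $h\circ T<-\eps$ lie outside $\overline\Omega$. We call $\Omega$ \emph{asymptotically spherical} if for each $\eps>0$ there is $t_\eps>0$ such that there are $\eps$-charts at all boundary points and of all scales $t\leq t_\eps$.
\end{definition}

\begin{theorem}\label{main}
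Let $\Omega\subset\C^n$ be a bounded domain with $C^1$-smooth boundary. Then \eqref{one} holds if and only if $\Omega$ is asymptotically spherical.
\end{theorem}

No convexity or pseudoconvexity is assumed. At a strictly pseudoconvex $C^2$ point one gets the charts from Taylor's formula, with $tA^*A$ and $Q$ independent of $t$. In general these data drift with the scale. They change little from $t$ to $t/2$ (Lemma \ref{transition}), but the changes need not be summable. This is how the Levi form can degenerate, as in \cite{FW}, or fail to exist.

It follows that \eqref{one} forces almost two derivatives of the boundary in the complex tangential directions. Let $\delta$ be the signed distance to $b\Omega$, positive in $\Omega$.

\begin{corollary}\label{reg}
Let $\Omega$ be a bounded $C^1$-smooth domain satisfying \eqref{one}, and let $0<\beta<1/2$. Then there is a constant $C$ such that
\begin{itemize}
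\item[(i)] the Kobayashi metric satisfies $k_\Omega(z;X)\geq C^{-1}|X|\,\delta(z)^{-\beta}$, and
\item[(ii)] $|\delta(p+X)|\leq C|X|^{1/(1-\beta)}$ if $p\in b\Omega$, $|X|\leq 1$ and $X$ is complex tangential at $p$.
\end{itemize}
\end{corollary}

Part (i) excludes a null vector of the Levi form at a $C^{2,\alpha}$-smooth point, so the global version of Qin's theorem is a special case. We also get an analogue of the classical theorem on conformal maps onto $C^1$-smooth Jordan domains.

\begin{corollary}\label{ext}
Let $\Omega$ and $\Omega'$ be bounded $C^1$-smooth domains, with $\Omega$ asymptotically spherical, for instance the ball or a strictly pseudoconvex $C^2$-smooth domain. Then every biholomorphism $\Omega\to\Omega'$ extends to a homeomorphism of the closures, which together with its inverse is H\"older continuous of every order less than $1/2$.
\end{corollary}

No order above $1/2$ is possible: for $1/2<\beta<1$ the map $(z,w)\mapsto(z+(1-w)^\beta,w)$ sends $\mathbb B^2$ onto a $C^1$-smooth domain.

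The closest earlier work is \cite{Q}. At a $C^2$-smooth point Qin rescales the normal translations to a semigroup on the ball, excludes boundary curves by means of a holomorphic multiple of the conormal, and finds the growth exponent of the Bergman kernel along selected scales. Section 2 starts from the same objects. There we control the semigroup at all points and scales, and then recover the shape of the boundary by an iteration of Campanato type. The construction in Section 3 follows the idea of exposing points from \cite{DFW}, with the Levi polynomial replaced by a function assembled from all scales. The elementary lemmas are collected in Section 4, and we end with some problems.

We write $\langle\cdot,\cdot\rangle$ for the Hermitian product. The smoothness of $b\Omega$ enters through the following fact: for each $\eps>0$ there is $r>0$ such that
\begin{equation}\label{flat}
|\delta(x)-\delta(y)-\re\langle x-y,\nu(p)\rangle|\leq\eps|x-y|\quad\text{for }p\in b\Omega,\ x,y\in B(p,r).
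\end{equation}
Indeed, almost everywhere the gradient of $\delta$ is the normal at the nearest boundary point.

\section{The shape of the boundary}

In this section we assume \eqref{one}. Since $S_\Omega$ is continuous \cite{DGZ1}, it is bounded away from zero, so $\Omega$ is pseudoconvex \cite{Y}. Harrington \cite{H} proved that a bounded pseudoconvex Lipschitz domain carries a plurisubharmonic function $u$ with $C^{-1}\delta^a\leq-u\leq C\delta^a$ for some $a>0$.

\subsection{A vector field on the ball}

Let $a_j\to b\Omega$. Choose embeddings $\psi_j:\Omega\to\B$ with $\psi_j(a_j)=0$ whose images contain $r_j\B$, where $r_j\to1$, and put $\phi_j=\psi_j^{-1}$. We pass to subsequences freely, and may assume that $\phi_j\to\phi$.

The functions $-u\circ\phi_j$ are positive and superharmonic. The mean value inequality shows that $\phi(\B)\subset b\Omega$. With $d_j=\min_{|x|\leq1/2}\delta(\phi_j(x))$, the weak Harnack inequality gives $\delta\circ\phi_j\geq c_rd_j$ on $r\B$ for each $r<1$. Since $\|\psi_j'\|\leq1/\delta$, the holomorphic matrices
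\[
M_j=d_j\,\psi_j'\circ\phi_j
\]
converge to a limit $M$ on $\B$. For $X\in\C^n$, the map $\phi_j$ sends integral curves of $M_jX$ to straight lines with velocity $d_jX$. Hence $M\not\equiv0$, for otherwise $\Omega$ would contain the ball of radius $2d_j$ around a point where $\delta=d_j$. Put $\xi=\nu\circ\phi$, a continuous function on $\B$.

Suppose that $x_j\to x\in\B$, $X_j\to X$, $t_j/\delta(\phi_j(x_j))\to1$ and $t_j/d_j\to b\in(0,\infty]$. By \eqref{flat},
\begin{equation}\label{half}
t_j^{-1}\delta\big(\phi_j(x_j)+\zeta t_jX_j\big)\to1+\re\big(\zeta\langle X,\xi(x)\rangle\big),\qquad\zeta\in\C.
\end{equation}
Where the right hand side is positive, the maps $\gamma_j(\zeta)=\psi_j(\phi_j(x_j)+\zeta t_jX_j)$ converge to a holomorphic map $\gamma$ into $\B$, with $\gamma(0)=x$, $\phi\circ\gamma\equiv\phi(x)$, and
\begin{equation}\label{orbit}
\gamma'=bM(\gamma)X\ \text{ if }b<\infty,\qquad M(\gamma)\equiv0\ \text{ if }b=\infty.
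\end{equation}
If $\langle X,\xi(x)\rangle=0$, then $\gamma$ is entire, hence constant, and $M(x)X=0$. Therefore $MX=\langle X,\xi\rangle M\xi$ for all $X$.

\begin{lemma}\label{field}
There is a continuous function $\lambda>0$ on $\B$ such that $Z=\lambda M\xi$ is holomorphic, and $\lambda/\langle X,\xi\rangle$ is holomorphic where $\langle X,\xi\rangle\neq0$, for every $X$. The function $\lambda$ is constant on holomorphic discs on which $\phi$ is constant. The flow of $Z$ exists for all complex times with $\re\zeta\geq0$, and it preserves $\phi$ and $\lambda$.
\end{lemma}

\begin{proof}
We work near a point where $\langle X,\xi\rangle\neq0$, and first show that $\theta=\arg\langle X,\xi\rangle$ is pluriharmonic (compare \cite{BF}). Let $\delta_X$ be the boundary distance in the complex direction $X$, so that $-\log\delta_X$ is plurisubharmonic. If $\sigma_j\to0$ slowly enough, then by \eqref{flat}
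\[
\sigma_j^{-1}\delta_X\big(\phi_j(x)+\sigma_je^sX\big)\to e^{\re s}\cos(\im s+\theta(x))
\]
locally uniformly where $|\im s+\theta|<\pi/2$. Thus $-\log\cos(\im s+\theta(x))$ is plurisubharmonic in $(x,s)$. On a small disc let $f$ be holomorphic, with $\im f=-\theta$ on the boundary. Put $s=f\pm i\pi/4$. The maximum principle gives $\pm(\im f+\theta)\leq0$, so $\theta$ is harmonic on the disc.

Choose locally a holomorphic $g$ with $\im g=-\theta$, and put $\lambda=e^g\langle X,\xi\rangle>0$. Then $\lambda M\xi=e^gMX$ is holomorphic. The quotient of two such functions $\lambda$ is real, and holomorphic where $M\neq0$, so it is locally constant. As $\B$ is simply connected, they can be normalized to agree. On a disc where $\phi$ is constant, $e^g$ has constant argument, so $\lambda$ is constant. Finally, if $Z(x)\neq0$, take $x_j=x$ and $X=\xi(x)$ in \eqref{orbit}. Then $b<\infty$, and $\gamma$ is an integral curve of $(b/\lambda(x))Z$ on $\{\re\zeta>-1\}$.
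\end{proof}

\subsection{The vector field is a translation}

Let $K$ and $K_{\B}$ be the Bergman kernels of $\Omega$ and $\B$ on the diagonal. For a holomorphic vector field $Y$ on $\B$ put
\[
H_Y=-\operatorname{div}Y-Y\log K_{\B}.
\]
By Lemma \ref{moment}, $H_Z$ is real and positive. By monotonicity and normal families, the Bergman kernels of $\psi_j(\Omega)$ converge to that of $\B$, with all derivatives. So if $X_j\to X$, the transformation rule gives
\begin{equation}\label{kernel}
H_j:=-d_j(X_j\log K)\circ\phi_j\to H_{MX}
\end{equation}
locally uniformly with all derivatives. Near a point $x$ with $\xi(x)=X$ we have $MX=fZ$, where $f=\langle X,\xi\rangle/\lambda$ is holomorphic and $Zf=0$. Hence
\begin{equation}\label{HM}
H_{MX}(x)=H_Z(x)/\lambda(x)\quad\text{if }\xi(x)=X.
\end{equation}

\begin{lemma}\label{growth}
The function $\mu(p,t)=-t\frac{d}{dt}\log K(p+t\nu(p))$ is bounded above for $p\in b\Omega$ and small $t>0$.
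\end{lemma}

\begin{proof}
It is enough to find $\Lambda$ and $t_0$ such that $\partial_t\mu>0$ whenever $t\leq t_0$ and $\mu\geq\Lambda$, for then $\mu\leq\max(\Lambda,\max_p\mu(p,t_0))$. If there are none, we have $p_j$ and $t_j\to0$ with $\mu(p_j,t_j)\to\infty$ and $\partial_t\mu(p_j,t_j)\leq0$. Apply the above with $a_j=p_j+t_j\nu(p_j)$, $x_j=0$ and $X_j=\nu(p_j)$. Then
\[
\mu(p_j,\tau t_j)=2\tau\,\frac{t_j}{d_j}\,\re H_j(\gamma_j(\tau-1)).
\]
Thus $b=\infty$, and $Z$ vanishes along $\gamma$. So $H_Z$ is constant along $\gamma$ by Lemma \ref{moment}, and so are $\xi$ and $\lambda$. By \eqref{kernel} and \eqref{HM}, $H_j\circ\gamma_j$ converges smoothly to a positive constant. Hence $\mu(p_j,\tau t_j)/\mu(p_j,t_j)\to\tau$ in $C^1$ near $\tau=1$, a contradiction.
\end{proof}

\begin{proposition}\label{normal}
There are embeddings $\psi_{p,t}:\Omega\to\Sg$ with $\psi_{p,t}(p+t\nu(p))=(0,1)$ such that the following holds as $t\to0$, uniformly in $p\in b\Omega$. The images eventually contain each compact subset of $\Sg$, and the inverses $\phi_{p,t}$ satisfy
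\[
\phi_{p,t}-p\to0,\qquad t\,\psi_{p,t}'(\phi_{p,t})\,\nu(p)\to(0,1),\qquad t^{-1}\delta\circ\phi_{p,t}\to h
\]
locally uniformly on $\Sg$.
\end{proposition}

\begin{proof}
It suffices to achieve this along a subsequence of any sequence $(p_j,t_j)$ with $t_j\to0$. Take $a_j=p_j+t_j\nu(p_j)$. Let $x_j\to x$ and $\delta(\phi_j(x_j))/d_j\to b$. The point $\phi_j(x_j)$ lies on the normal through a nearest boundary point, so Lemma \ref{growth}, \eqref{kernel} and \eqref{HM} give
\begin{equation}\label{bound}
bH_Z(x)\leq C\lambda(x).
\end{equation}
Take $x$ with $Z(x)\neq0$ and $X=\xi(x)$, and apply \eqref{bound} to the points $\gamma_j(\zeta)$, $\zeta>0$. By \eqref{half} this gives $b(1+\zeta)H_Z(\gamma(\zeta))\leq C\lambda(x)$, so $\inf H_Z=0$. By Lemma \ref{moment} we may identify $\B$ with $\Sg$ so that $Z=c\,\partial/\partial s$ with $c>0$. After a Heisenberg translation and a dilation, the origin corresponds to $(0,1)$.

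Since $Z\phi=0$, the map $\phi$ is a bounded entire function of $v$. So $\phi$ is constant, and then so are $\xi$ and $\lambda$. We may assume $\lambda=1$, so that $M\xi=c\,\partial/\partial s$. For any $x_j\to x$ and $b$ as above, $\gamma(\zeta)=x+(0,bc\zeta)$ lies in $\Sg$ for $\re\zeta>-1$, so $bc\leq h(x)$. If the inequality were strict, the integral curve of $M_j\xi$ through $x_j$ would exist down to a time $-b'<-b$ for large $j$. Then $\phi_j(x_j)-b'd_j\xi\in\Omega$, contrary to \eqref{half}. Hence $\delta\circ\phi_j/d_j\to h/c$ locally uniformly. In particular $t_j/d_j\to1/c$, and the three limits follow.
\end{proof}

\subsection{The charts}\label{charts}

We suppress $p$ from the notation. All estimates are uniform in $p$, and $o(1)$ refers to $t\to0$. In normal coordinates write
\[
\sigma_t(v)=\phi_t(v,1)=(g_t(v),\,t+f_t(v)),\qquad|v|\leq1/2,
\]
so that $g_t(0)=0$ and $f_t(0)=0$. At $p+t\nu$ we have $\|\psi_t'\|\leq C/t$, and $t\psi_t'\nu$ is close to $(0,1)$. Differentiating $\psi_t\circ\sigma_t(v)=(v,1)$ and projecting along $\psi_t'\nu$, we see that $A_t=g_t'(0)^{-1}$ exists and that $\|A_t\|\leq C/t$.

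Every limit of the maps $\psi_t\circ\phi_{t/2}$ is an automorphism of $\Sg$ which sends $(0,1)$ to $(0,1/2)$ and $\partial/\partial s$ to $\frac12\partial/\partial s$. So it has the form $(Uv/\sqrt2,s/2)$ with $U$ unitary. Now follow the integral curve of $t\psi_t'(\phi_t)\nu$ from $\psi_t(\sigma_{t/2}(v))$ until it meets $\{s=1\}$. This gives holomorphic maps $\zeta(v)=\frac12+o(1)$ and $\tau(v)=Uv/\sqrt2+o(1)$, with $U=U_{p,t}$ and $\tau(0)=0$, such that
\begin{equation}\label{step}
\sigma_{t/2}(v)+t\zeta(v)\nu=\sigma_t(\tau(v)).
\end{equation}
That is, $g_{t/2}=g_t\circ\tau$ exactly, and $f_{t/2}=f_t\circ\tau+o(t)$.

Put $G_t=A_tg_t$, and let $E(t)$ be the supremum of $|G_t(v)-v|$ over $|v|\leq1/2$ and all $p$. We have $G_{t/2}=\tau'(0)^{-1}G_t\circ\tau$, and $G_t-\mathrm{id}$ vanishes to second order at $0$. The Schwarz lemma gives
\[
E(t/2)\leq\big(\sqrt2\cdot\tfrac12+o(1)\big)E(t)+o(1).
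\]
As $E(t)\leq C/t$ is locally bounded, it follows that $E(t)\to0$.

So $F_t=t^{-1}f_t\circ G_t^{-1}$ is defined on $\{|v|\leq2/5\}$, and $F_{t/2}(v)=2F_t(\tau'(0)v)+o(1)$. Let $P_t$ be the Taylor polynomial of degree two of $F_t$ at $0$, and let $R(t)$ be the supremum of $|F_t-P_t|$. This difference vanishes to third order, so
\[
R(t/2)\leq\big(2\cdot2^{-3/2}+o(1)\big)R(t)+o(1),
\]
and in the same way $R(t)\to0$.

Let $T_t$ be the chart of scale $t$ with $A=A_t$ and $Q(z')=tP_t(A_tz')$. For $|v|\leq1/4$ and bounded $s$ we have
\[
T_t^{-1}(v,s)=\sigma_t(G_t^{-1}(v))+t(s-1+o(1))\nu.
\]
By \eqref{flat} and Proposition \ref{normal}, $t^{-1}\delta\circ T_t^{-1}\to h$ uniformly there. For fixed $L$, composing $T_{L^2t}$ with the dilation $(Lv,L^2s)$ gives a chart of scale $t$ with the same property for $|v|\leq L/4$. With $L=4/\eps$ this is an $\eps$-chart for small $t$. Thus $\Omega$ is asymptotically spherical.

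\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{reg}]
Differentiating \eqref{step} gives
\[
\|\sigma_{t/2}'(0)\|\leq(2^{-1/2}+o(1))\|\sigma_t'(0)\|+o(t),
\]
so $\|\sigma_t'(0)\|\leq Ct^\beta$. By Proposition \ref{normal} also $\|\phi_t'(0,1)\|\leq Ct^\beta$. At $z=p+t\nu$ we have $|\psi_t'(z)X|\leq Ck_\Omega(z;X)$, and (i) follows.

For (ii), take the $\eps$-charts just constructed, of scales $t_k=2^{-k}t_0$, with data $A_k$ and $Q_k$. The data $A_0$ and $Q_0$ are bounded uniformly in $p$. If $\eps$ is small, Lemma \ref{transition} gives $\|A_k\|\leq Ct_k^{\beta-1}$ and
\[
|Q_{k+1}(z')-Q_k(z')|\leq Ct_k(|A_kz'|+|A_kz'|^2).
\]
Hence the linear part of $Q_k$ is within $Ct_k^\beta$ of a limit $\ell$, and the quadratic part has norm at most $Ct_k^{2\beta-1}$. For $|z'|\leq ct_k^{1-\beta}$ we get $|A_kz'|\leq1$ and $|Q_k(z')-\ell(z')|\leq Ct_k$, and therefore $|\delta(z',\ell(z'))|\leq Ct_k$. So $|\delta(z',\ell(z'))|\leq C|z'|^{1/(1-\beta)}$ for small $z'$. The complex hyperplane $w=\ell(z')$ is thus tangent to $b\Omega$, which means that $\ell=0$.
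\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
By Theorem \ref{main} and the invariance of the squeezing function, both domains satisfy \eqref{one}. By Proposition \ref{normal}, the normal segment from $p+t\nu$ to $p+t\nu/2$ has Kobayashi length $\frac12\log2+o(1)$. Also, $\log h$ is $2$-Lipschitz for the Kobayashi distance of $\Sg$, so near $b\Omega$ the function $\log\delta$ changes by at most $2+o(1)$ along a curve of Kobayashi length one. Hence the distance from a base point to $z$ is $(\frac12+o(1))\log(1/\delta(z))$, and similarly in $\Omega'$. A biholomorphism $F$ therefore satisfies $\delta_{\Omega'}\circ F\leq C_\eps\delta_\Omega^{1-\eps}$ for every $\eps>0$. Corollary \ref{reg}(i) gives $\|F'\|\leq C\delta_\Omega^{\beta(1-\eps)-1}$. Now apply the Hardy--Littlewood lemma to $F$ and to $F^{-1}$.
\end{proof}

\section{The construction}

Now let $\Omega$ be asymptotically spherical. Let $a_j=p_j+d_j\nu(p_j)$ with $p_j\to p\in b\Omega$ and $d_j\searrow0$. We must show that $S_\Omega(a_j)\to1$. We write $\Omega$ in normal coordinates at $p$, and let $\Omega_j$ be the same domain in normal coordinates at $p_j$. We may assume that $\Omega_j$ is the image of $\Omega$ under a rigid motion tending to the identity. From now on $j$ is large, $o(1)$ refers to $j\to\infty$, and constants do not depend on $j$.

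Take $R$ with $\overline\Omega\subset B(0,R)$. The complement of $\overline\Omega$ is connected by Lemma \ref{stein}. So there are $r>0$ and a smooth curve $\Gamma:\mathbb R\to\C^n$ such that $\Gamma(x)=(0,x)$ for $x\notin[-R,-r]$, $|\Gamma|\leq R$ on $[-R,0]$, and $\Gamma$ embeds $(-\infty,0)$ in $\C^n\setminus\overline\Omega$. Fix $0<\rho<r/8$ with $|\Gamma|>\rho$ on $(-\infty,-r]$.

Let $\eps>0$ be a small absolute constant. Choose an $\eps/2$-chart $T_0$ for $\Omega$ at $0$, of scale $t_0\leq t_\eps$. It is also an $\eps$-chart for $\Omega_j$. For a chart $T_k=(v_k,s_k)$ we write $N_k=\max(|v_k|^2,|s_k|)$. By Lemma \ref{size} we can take $t_0$ so small that $\{N_0\leq3\}$ lies in $B(0,\rho/4)$, and in a ball on which \eqref{flat} holds for $\Omega_j$ with this $\eps$.

Fix a large number $L$, put $t_k=2^{-k}t_0$, and choose $m=m_j$ so that
\[
\kappa:=t_m\in[Ld_j,2Ld_j).
\]
For $1\leq k\leq m$ let $T_k$, with linear part $A_k$, be an $\eps_k$-chart for $\Omega_j$ at $0$ of scale $t_k$. Here $\eps=\eps_0\geq\eps_1\geq\dots\to0$ is independent of $j$. By Lemma \ref{transition},
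\begin{equation}\label{trans}
\begin{gathered}
1.4|v_k|\leq|v_{k+1}|\leq1.42|v_k|,\qquad s_{k+1}=2s_k-q_k(v_k),\\
|q_k(v)|\leq C\eps_k(|v|+|v|^2).
\end{gathered}
\end{equation}

\subsection{A function adapted to all scales}

Put $\alpha(x)=(1+4x)/(1+x)^4$, and define
\[
\omega_0=t_0s_0,\qquad\omega_{k+1}=\omega_k-t_{k+1}\,q_k(v_k)\,\alpha(\omega_k/t_k),\qquad\omega=\omega_m.
\]
Without the factor $\alpha$ we would get $t_ms_m$. The factor switches off the $k$-th correction at points much farther from the origin than the $k$-th chart reaches.

For a point with $N_0\leq2$, let $i$ be the largest $k\leq m$ with $N_k\leq2$. By \eqref{trans}, $N_i\geq0.9$ if $i<m$, and $i=0$ if $N_0\geq1.1$. Call the point \emph{admissible} if $h\circ T_k\geq-2\eps$ there for all $k\leq i$. By Lemma \ref{size}(a), all points of $\Omega_j\cap\{N_0\leq2\}$ are admissible. So are all points of $D\cap\{1.1\leq N_0\leq2\}$, if $D$ is a small neighbourhood of $\overline\Omega$. By Lemma \ref{stein} we can fix such a $D$ which is bounded and pseudoconvex.

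\begin{lemma}\label{omega}
At an admissible point the rational function $\omega$ is holomorphic, and
\[
|\omega-t_is_i|\leq Ct_i\sum_k\eps_k\big(\tfrac34\big)^{|k-i|},\qquad\Big|\frac{\partial\omega}{\partial w}-1\Big|\leq C\eps,\qquad|\nabla\omega|\leq C',
\]
where $C$ is absolute. In particular, $|\omega+\kappa|$ is comparable to $t_i$, and $|\arg(\omega+\kappa)|\leq\pi/2+C\eps$.
\end{lemma}

\begin{proof}
If $\re x\geq-1/2$ or $|\arg x|\leq3\pi/4$, then $|1-\alpha(x)|\leq C|x|^2$ and $|\alpha(x)|+|\alpha'(x)|\leq C(1+|x|)^{-3}$. Put $x_k=\omega_k/t_k$.

For $k\leq i$ we have $|v_k|,|s_k|\leq C\,1.4^{k-i}$ by Lemma \ref{size}(a). The errors $e_k=\omega_k-t_ks_k$ satisfy $e_0=0$ and $e_{k+1}=e_k+t_{k+1}q_k(v_k)(1-\alpha(x_k))$. As long as $|e_k|\leq t_i/10$, we have $\re x_k\geq-1/2$ and $|x_k|\leq C\,1.4^{k-i}$, so
\[
|e_{k+1}-e_k|\leq C\eps_kt_k\,1.4^{3(k-i)}\leq C\eps_kt_i\big(\tfrac34\big)^{i-k}\qquad(k<i).
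\]
Since $\eps$ is small, the bound on $e_k$ persists up to $k=i$.

If $i<m$, then $|s_i|\geq0.8$ and $\re s_i\geq-2\eps$. As long as $|\omega_k-t_is_i|\leq t_i/10$, where $k\geq i$, we have $|x_k|\geq2^{k-i-1}$ and $|\arg x_k|\leq3\pi/4$. Hence
\[
|\omega_{k+1}-\omega_k|\leq C\eps_kt_k\,1.42^{2(k-i)}\,8^{i-k}\leq C\eps_kt_i\big(\tfrac34\big)^{k-i}.
\]
Again the bound persists, and the first estimate follows. Finally,
\[
d\omega_{k+1}=\big(1-\tfrac12q_k(v_k)\alpha'(x_k)\big)\,d\omega_k-t_{k+1}\alpha(x_k)\,d\big(q_k(v_k)\big).
\]
The bounds above give $\sum_k|q_k(v_k)\alpha'(x_k)|\leq C\eps$. The last term does not contain $dw$, and has norm at most $Ct_k\|A_k\|\leq C'0.71^k$. This proves the other two estimates.
\end{proof}

\subsection{Pulling out the boundary point}

Put $\eta=10R/\log(1/\kappa)$, which tends to zero. Let $\chi$ be a smooth function, equal to one on $\{N_0\leq1.8\}$ and supported in $\{N_0<2\}$. The closed forms $\log(\omega+\kappa)\bar\partial\chi$ are uniformly bounded on $D$. By H\"ormander's theorem \cite{Ho} and interior estimates, we can solve $\bar\partial u=\log(\omega+\kappa)\bar\partial\chi$ with $u$ bounded in $C^1$ on a fixed pseudoconvex neighbourhood $D'\Subset D$ of $\overline\Omega$. Define
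\[
f=(z',W),\qquad W=w+\eta\big(\chi\log(\omega+\kappa)-u\big).
\]
This map is holomorphic on $\Omega_j$ and on $D'\cap\{N_0>1.1\}$, and on the latter set it tends to the identity. It draws a thin finger of length about $10R$ out of the origin. More precisely, $f$ maps $\Omega_j\cap\{N_0\leq2\}$ into
\[
\mathcal T=B(0,\rho)\cup\{|z'|\leq\eta,\ |\im W|\leq C\eta,\ -10R-1\leq\re W\leq0\}.
\]
Indeed, if $|\omega+\kappa|\geq e^{-\rho/(4\eta)}$, then $f(z)\in B(0,\rho)$. Otherwise $|z|\leq Ce^{-c/\eta}$, because Lemma \ref{size}(a) and Lemma \ref{omega} give
\begin{equation}\label{near}
|z|\leq C\,1.4^{-i}\leq C|\omega+\kappa|^{0.48}.
\end{equation}
The lower bound on $\re W$ comes from $|\omega+\kappa|\geq c\kappa$.

The finger may hit $\Omega_j$, so we bend it along $\Gamma$. Choose a smooth family of linear maps $J(x):\C^{n-1}\to\C^n$, equal to $z'\mapsto(z',0)$ for $x\notin[-R,-r]$, such that $(J(x),\Gamma'(x))$ is invertible. Set
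\[
E(z',W)=\frac{\eta^{-3/4}}{\sqrt\pi}\int_{\mathbb R}\big(\Gamma(x)+J(x)z'-(z',x)\big)\,e^{-\eta^{-3/2}(W-x)^2}\,dx,
\]
and $\Theta=\mathrm{id}+E$. These are entire maps. On the second part of $\mathcal T$, and on its convex hull, we have $\eta^{-3/2}|\im W|^2\to0$, and so
\[
\Theta=\Gamma(\re W)+o(1),\qquad\Theta'=(J,\Gamma')(\re W)+o(1).
\]
On $B(0,r/4)$, and on $\mathcal T\cap\{\re W\leq-2R\}$, the map $E$ and its derivative are $O(e^{-c\eta^{-3/2}})$, hence smaller than any power of $\kappa$. We will call such quantities \emph{negligible}. By the choice of $\Gamma$ and $\rho$, and by compactness,
\begin{equation}\label{lip}
|\Theta(a)-\Theta(b)|\geq c|a-b|\qquad(a,b\in\mathcal T).
\end{equation}

Solve $\bar\partial\tilde u=(E\circ f)\bar\partial\chi$ on $D'$, with $\tilde u$ negligible in $C^1$ on a fixed neighbourhood of $\overline\Omega$, and put
\[
F=f+\chi\,E\circ f-\tilde u.
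\]
Then $F$ is holomorphic on $\Omega_j$, and $F=\Theta\circ f-\tilde u$ where $N_0\leq1.8$.

\begin{lemma}\label{inj}
For large $j$, the map $F$ is injective on $\Omega_j$.
\end{lemma}

\begin{proof}
Otherwise there are $x_j\neq y_j$ in $\Omega_j$ with $F(x_j)=F(y_j)$, converging to points $x,y\in\overline\Omega$. Suppose first that $N_0(y)\geq1.5$. On a fixed neighbourhood of $y$, the maps $F$ are holomorphic and tend to the identity. If $x=0$, then $F(x_j)$ accumulates only on $\Gamma((-\infty,0])$, which does not contain $y$. If $x\neq0$, then $F(x_j)\to x$ by \eqref{near}. So $x=y$, which is impossible since $F$ is injective on a fixed neighbourhood of $y$.

Thus we may assume that $N_0<1.5$ at $x_j$ and $y_j$. Let $\Delta$ denote the difference between the values at these two points. By \eqref{lip}, $\Delta f=o(|x_j-y_j|)$. So $\Delta w\neq0$, and both $\Delta z'$ and $\Delta W$ are $o(|\Delta w|)$. By \eqref{flat}, the segment $[x_j,y_j]$ lies in $\Omega_j$ after translation by $(0,3\eps|x_j-y_j|)$. This gives a path from $x_j$ to $y_j$ in $\Omega_j\cap\{N_0\leq2\}$. Integrating $d\omega$ along it and using Lemma \ref{omega}, we find $\Delta\omega=(1+O(\eps))\Delta w$. Since also $\eta\Delta u=o(|\Delta w|)$, we conclude that
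\[
(1+O(\eps))\,\Delta\omega+\eta\,\Delta\log(\omega+\kappa)=0.
\]
So $\Delta\omega/\Delta\log(\omega+\kappa)$ has argument $\pi+O(\eps)$. But by Lemma \ref{omega} and Lemma \ref{quotient}, its argument is at most $\pi/2+C\eps$ in absolute value.
\end{proof}

\subsection{The squeezing function at $a_j$}

Write $F=(F',F_n)$, and define an injective map $G=(V,\sigma)$ on $\Omega_j$ by
\[
\sigma=\frac{F_n+10R}{\eta}+u(0),\qquad V=e^{-\sigma}A_mF'.
\]
Note that $F$ is uniformly bounded, and that $\|A_m\|\leq C\,1.42^m\leq C\kappa^{-0.51}$. Where $\re F_n\geq-3R$ we have $\re\sigma\geq0.6\log(1/\kappa)$, so $V\to0$ and $G\in\Sg$.

The remaining points are mapped by $f$ into $\mathcal T\cap\{\re W\leq-2R\}$. There $F-f$ is negligible, and $|z|\leq\kappa^c$ by \eqref{near}. Since $\eta\log\kappa=-10R$, it follows that
\[
\sigma=\log(1+\omega/\kappa)+o(1),\qquad V=(v_m+o(1))\,e^{-\sigma}.
\]
Now $|1+\omega/\kappa|$ is comparable to $2^{m-i}$, and $|v_m|\leq C\,1.42^{m-i}$. So $|V|\leq Ce^{-0.49\re\sigma}$, and $G\in\Sg$ whenever $m-i$ exceeds a fixed constant. Where $m-i$ is bounded, so is $T_m$. There Lemma \ref{omega} and \eqref{trans} give $\omega/\kappa=s_m+o(1)$, since $\eps_k\to0$. Hence
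\[
G=G_\infty\circ T_m+o(1),\qquad G_\infty(v,s)=\Big(\frac{v}{1+s},\ \log(1+s)\Big),
\]
and $h\circ T_m\geq-o(1)$.

The map $G_\infty$ embeds $\Sg$ into itself: with $a=\log|1+s|$ we have $|v|^2<e^a-1$, and so $|v|^2e^{-2a}<a$. We have shown that $G(\Omega_j)\subset\{h>-o(1)\}$, and that $G\circ T_m^{-1}\to G_\infty$ locally uniformly on $\Sg$. After a translation tending to zero, $G$ therefore embeds $\Omega_j$ in $\Sg$, and the image eventually contains each compact subset of $G_\infty(\Sg)$.

Along a subsequence, $T_m(a_j)=(0,d_j/\kappa)\to(0,\ell)$ with $0<\ell\leq1/L$. Let $R_\ell$ be the radius of the largest Kobayashi ball of $\Sg$ which is centred at $G_\infty(0,\ell)$ and contained in $G_\infty(\Sg)$. Then $\liminf S_\Omega(a_j)\geq\tanh R_\ell$ along this subsequence. As $\ell\to0$, the conjugates of $G_\infty$ by the dilations $(\sqrt\ell v,\ell s)$ converge to the identity, so $R_\ell\to\infty$. Since $L$ was arbitrary, $S_\Omega(a_j)\to1$. This completes the proof of Theorem \ref{main}.

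\section{Lemmata}

\begin{lemma}\label{transition}
Let $T$ and $\tilde T$ be $\eps$-charts at $p$ of scales $t$ and $t/2$, with $\eps$ small. Then $\tilde T\circ T^{-1}(v,s)=(Bv,2s-q(v))$, where
\[
\big||Bv|^2-2|v|^2\big|\leq C\eps|v|^2,\qquad|q(v)|\leq C\eps(|v|+|v|^2),
\]
and $C$ is absolute.
\end{lemma}

\begin{proof}
Fix $v$ with $\max(|v|,|Bv|)=1$, and write $q(\zeta v)=a\zeta+b\zeta^2$. Let $r\leq1$ be the largest radius such that $|q(\zeta v)|\leq1$ for $|\zeta|\leq r$. The points $T^{-1}(\zeta v,|\zeta v|^2\pm2\eps)$ lie inside and outside $\Omega$, respectively. Looking at them in the chart $\tilde T$, we get
\[
\big|\re q(\zeta v)-|\zeta|^2(2|v|^2-|Bv|^2)\big|\leq5\eps,\qquad|\zeta|\leq r.
\]
Taking Fourier coefficients on $|\zeta|=r$, we see that $r^2(2|v|^2-|Bv|^2)$, $ar$ and $br^2$ are $O(\eps)$. Hence $r=1$, and the estimates follow by homogeneity.
\end{proof}

\begin{lemma}\label{size}
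Let $\eps$ be small.
\begin{itemize}
\item[(a)] Let $T_k=(v_k,s_k)$ be $\eps$-charts at $p$ of scales $2^{-k}t_0$. At a point where $|T_i|\leq R$, we have $|T_k|\leq C_R\,1.4^{k-i}$ for all $k\leq i$.
\item[(b)] If $\Omega$ is asymptotically spherical, then for any $\eps$-charts $T$ at $p$ of scale $t$, the sets $\{|T|\leq R\}$ shrink to $p$ as $t\to0$, uniformly in $p$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{transition}, $|v_k|\leq|v_{k+1}|/1.4$ and $|s_k|\leq|s_{k+1}|/2+C_R|v_k|$, which gives (a). For (b), make $T$ the last chart of such a chain, with $t_0\in(t_\eps/2,t_\eps]$. The map $T_0^{-1}$ is a polynomial of degree at most two which sends a fixed ball around $(0,1)$ into the bounded set $\Omega$. So its coefficients are uniformly bounded. As $T_0^{-1}(0)=p$, (b) follows from (a).
\end{proof}

\begin{lemma}\label{stein}
If $\Omega$ is asymptotically spherical, then $\overline\Omega$ has a basis of pseudoconvex neighbourhoods, and $\C^n\setminus\overline\Omega$ is connected.
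\end{lemma}

\begin{proof}
Let $\eps$ and $t$ be small, and put $U=\{\delta>-t\}$. For each $p\in b\Omega$ take an $\eps$-chart $T_p=(v_p,s_p)$ of scale $t$, and set
\[
Y_p=\{z\in\overline U:|T_p(z)|\leq10,\ |s_p(z)+3|\leq5/2\}.
\]
On $Y_p$ we have $\re s_p\leq-1/2$, so $Y_p\cap\overline\Omega=\emptyset$. If $z\in Y_p$, then $z+2t\nu(p)\in\Omega$ by \eqref{flat} and Lemma \ref{size}(b). Hence $|v_p|^2\leq2$ and $|T_p|<6$ on $Y_p$. Thus $Y_p$ is compact, and locally it is the intersection of $\overline U$ with $\{|s_p+3|\leq5/2\}$.

Every point of $bU$ has the form $p-t\nu(p)$, and lies in the relative interior of $Y_p$. Remove from $U$ finitely many sets $Y_p$ whose relative interiors cover $bU$. What remains is a neighbourhood of $\overline\Omega$ which is locally a finite intersection of sets $\{|s_p+3|>5/2\}$, so it is pseudoconvex. By Hartogs' theorem, a bounded component of $\C^n\setminus\overline\Omega$ would lie in all these neighbourhoods, so there is none.
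\end{proof}

\begin{lemma}\label{moment}
Let $Z\not\equiv0$ be a holomorphic vector field on $\B$ whose flow exists for all times with $\re\zeta\geq0$. Then $H_Z=-\operatorname{div}Z-Z\log K_{\B}$ is real and positive, and $dH_Z=0$ where $Z=0$. If $\inf H_Z=0$, then a biholomorphism $\B\to\Sg$ takes $Z$ to $c\,\partial/\partial s$ with $c>0$.
\end{lemma}

\begin{proof}
The field $iZ$ is complete, so it comes from $\mathfrak{su}(n,1)$. In homogeneous coordinates $y=(1,x)$, with $\mathcal J(y)=|y_0|^2-\sum_{k\geq1}|y_k|^2$, this means that
\[
H_Z=(n+1)\mathcal A(y)/\mathcal J(y),
\]
where $\mathcal A\neq0$ is a Hermitian form which determines $Z$, and $\mathcal A_{00}=\sum_{k\geq1}\mathcal A_{kk}$ in every $\mathcal J$-orthonormal basis. Holomorphic self-maps of $\B$ decrease $K_{\B}\,dV$, so $H_Z\geq0$. The statement about $dH_Z$ holds because $\bar\partial H_Z$ is, up to sign, the contraction of $Z$ with $\partial\bar\partial\log K_{\B}$.

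Suppose that $\inf H_Z=0$. Since $\mathcal A\geq0$ wherever $\mathcal J\geq0$, the S-lemma \cite{PT} gives $\mathcal A\geq c\mathcal J$ everywhere, for some $c\geq0$, and necessarily $c=0$. So $\mathcal A\geq0$, and a minimizing sequence yields a vector $e\neq0$ in its kernel with $\mathcal J(e)\geq0$. If $\mathcal J(e)>0$, we may take $e=(1,0,\dots,0)$, and the trace condition gives $\mathcal A=0$. So we may take $e=(1,1,0,\dots,0)$. Then $\mathcal A_{00}=\mathcal A_{11}$, and the trace condition gives $\mathcal A=\mathcal A_{00}|y_0-y_1|^2$. On $\Sg$ this says that $H_Z$ is a positive multiple of $1/h$, which is the function belonging to a positive multiple of $\partial/\partial s$. In particular $H_Z$ has no zeros in this case either.
\end{proof}

\begin{lemma}\label{quotient}
If $l_1\neq l_2$ and $|\im l_1|,|\im l_2|\leq\theta<\pi$, then the number $(e^{l_1}-e^{l_2})/(l_1-l_2)$ has argument in $[-\theta,\theta]$.
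\end{lemma}

\begin{proof}
The number is $e^{(l_1+l_2)/2}P$, where $P=(\sinh x)/x\neq0$ and $x=(l_1-l_2)/2=a+ib$. It suffices to show that $|\arg P|\leq|b|$. By symmetry we may assume $a\geq0$ and $0<b<\pi$. Then
\[
\im P=\int_0^1\sinh(at)\sin(bt)\,dt\geq0,\qquad\im(e^{-x}P)=-\int_0^1e^{-2at}\sin(2bt)\,dt\leq0,
\]
so $0\leq\arg P\leq b$.
\end{proof}

\section{Some open problems}

Our proof uses \eqref{one} along the whole boundary. Qin's theorem \cite{Q}, on the other hand, needs the limit only along a single normal.

\begin{problem}
Suppose that $\Omega$ is bounded and pseudoconvex, and $C^1$-smooth near $p$. Is $\lim_{z\to p}S_\Omega(z)=1$ equivalent to the existence of $\eps$-charts of all small scales at all points near $p$, for every $\eps$?
\end{problem}

For convex $C^{2,\alpha}$-smooth domains, Zimmer \cite{Z2} needs only that $S_\Omega$ is close to one near the boundary.

\begin{problem}
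Given $\beta<1/2$, is there $c<1$, depending only on $n$ and $\beta$, such that Corollary \ref{reg} holds for all bounded $C^1$-smooth domains with $\liminf_{z\to b\Omega}S_\Omega(z)>c$?
\end{problem}

The example in \cite{FW} has a single weakly pseudoconvex point. By Theorem \ref{main}, the following is a question about the geometry of the boundary alone.

\begin{problem}
Which closed sets occur as the set of weakly pseudoconvex points of a $C^2$-smooth domain satisfying \eqref{one}?
\end{problem}

\end{document}
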